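\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,enumerate}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Ohat}{\widehat{\mathcal{O}}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\leg}[2]{\left(\tfrac{#1}{#2}\right)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

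\begin{document}

\title{Congruences of arbitrary level between elliptic curves with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elliptic curves, Weil pairing, twists, complex multiplication, Frey--Mazur conjecture}

\begin{abstract}
We determine, for every $N$ and over every field of characteristic zero, when two non-isogenous quartic or sextic twists have isomorphic $N$-torsion, and what such an isomorphism does to the Weil pairing. The criterion is in closed form. It extends the classification by Cremona and Freitas, which is for odd prime level and has hypotheses on the Galois image and on the twist.

We then solve the Frey--Mazur problem for pairs of CM elliptic curves with optimal constants. If two such curves over a number field of degree $d$ are $p$-congruent and not isogenous, then $p\le 6d+1$, and every prime occurs in the least degree that this allows. For composite level we find the exact maximal order, which is a constant times $d\sqrt{\log\log d}$. Over $\Q$ the possible levels are $N\le10$ and $N=14$.
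\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic zero, with absolute Galois group $G_K$, and let $N\ge2$. An \emph{$N$-congruence} between elliptic curves $E/K$ and $E'/K$ is a $G_K$-equivariant isomorphism $\phi:E[N]\to E'[N]$. Its \emph{power} is the unit $r\in(\Z/N)^*$ for which the Weil pairings are related by
\[
e_{E',N}(\phi P,\phi Q)=e_{E,N}(P,Q)^r .
\]
Multiplying $\phi$ by a scalar changes $r$ by a square. For an odd prime $N$, the class of $r$ modulo squares is the \emph{symplectic type} of $\phi$. An isogeny of degree $n$ prime to $N$ gives a congruence of power $n$, and we are interested in curves which are not isogenous. Unless otherwise stated, \emph{isogenous} means isogenous over $K$.

Cremona and Freitas \cite{CF} studied congruences of odd prime level $p$ between twists. Their results on quartic and sextic twists \cite[Theorems 2.15 and 2.16]{CF} assume that the complex multiplication (CM) is not defined over $K$, and exclude certain twisting parameters as well as the case $p=3$, $j=0$. Over $\Q$ they obtain families with $p=3,5$ for $j=1728$ and with $p=5,7$ for $j=0$ \cite[Theorem 1.2]{CF}. Each family is found by a separate computation in a division field.

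We have three aims:
\begin{itemize}
\item[(i)] to classify the congruences between non-isogenous quartic or sextic twists, with their powers, for all $N$ and all $K$;
\item[(ii)] to give the complete list over $\Q$;
\item[(iii)] to find the optimal bound, in terms of $[K:\Q]$, for the level of a congruence between any two non-isogenous CM curves, whether or not they are twists.
\end{itemize}

For (i), we treat the following two families together:
\[
\begin{array}{llll}
E_a:\ y^2=x^3+ax, & j=1728, & w=4, & D=-4;\\
E_a:\ y^2=x^3+a, & j=0, & w=6, & D=-3.
\end{array}
\]
For $n>2$ define positive real algebraic numbers by
\begin{equation}\label{E:cn}
X_n=\sum_P|x(P)|^2,\qquad Y_n=\sum_P|y(P)|^2,\qquad c_n=(X_n^4Y_n)^w,
\end{equation}
where $P$ runs over the non-zero points of $E_1(\C)[n]$. We view $c_n$ in $\Kbar$ through a fixed embedding $\overline{\Q}\to\Kbar$. Put
\[
N_0=\begin{cases}N/2&\text{if $w=4$ and $8\mid N$,}\\ N/3&\text{if $w=6$ and $9\mid N$,}\\ N&\text{otherwise,}\end{cases}
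\]
and let $\omega_N$ be the mod $N$ cyclotomic character.

\begin{theorem}\label{T:main}
Let $a,a'\in K^*$, $u=a'/a$ and $K'=K(\sqrt D)$. Suppose that $E_a$ and $E_{a'}$ are not isogenous; equivalently, $u$ is not a $w$th power in $K'$. Let $N>2$ with $N\not\equiv2\pmod4$. Then $E_a$ and $E_{a'}$ are $N$-congruent if and only if the following all hold:
\begin{enumerate}[\rm(1)]
\item $aa'/c_{N_0}$ is the $w$th power of an element of $K'$;
\item $c_N\in K'(\sqrt[w]{u})$;
\item $\gcd(N,D)=1$, or $u$ is a square in $K$.
\end{enumerate}
In that case the powers of the $N$-congruences between them are as follows.
\begin{itemize}
\item If $\sqrt D\in K$, they are all the units $r\equiv-1\pmod{\gcd(N,D)}$.
\item If $\sqrt D\notin K$, they form a single class modulo squares. Take $\tau\in G_K\setminus G_{K'}$. If $u\in DK^{*2}$, the class is that of $\frac w2\,\omega_N(\tau)$. Otherwise it is that of $\omega_N(\tau)$, where $\tau$ is chosen to fix $\sqrt u$, and also to fix $\sqrt{-a}$ when $w=4$ and $N$ is even.
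\end{itemize}
\end{theorem}

Condition (2) follows from (1) when $N_0=N$. So for $N$ prime to $D$, the only condition is that $aa'$ lie in one explicit class modulo $w$th powers. The restriction on $N$ loses nothing: for odd $M$, a $2M$-congruence is an $M$-congruence together with a $2$-congruence, and the latter are described in Lemma~\ref{L:two}.

For (ii) we obtain the following.

\begin{theorem}\label{T:Q}
Let $N>2$, and let $a,a'\in\Q^*$ with $E_a$ and $E_{a'}$ not isogenous. These curves are $N$-congruent exactly in the following cases. The power is unique modulo squares, and the values of $r$ correspond in order to those of $aa'$.
\[
\begin{array}{c|c|c|c|c}
j&N&aa'\bmod\Q^{*w}&\text{further condition}&r\\\hline
1728&3&-1/3,\ \ 4/3&&1,\ 2\\
&4&1&&3\\
&5&5,\ \ -20&&1,\ 2\\
&8&1&a\in2\Q^{*2}&3\\
&8&1&a\in-2\Q^{*2}&7\\\hline
0&3&4&&2\\
&4&-1,\ \ 27&&1,\ 3\\
&5&4/5,\ \ -108/5&&1,\ 2\\
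&7&-28,\ \ 756&&1,\ 3\\
&9&4&a\in6\Q^{*3}\cup18\Q^{*3}&2\\
&10&4/5,\ \ -108/5&a\in10\Q^{*3}&1,\ 3\\
&14&-28,\ \ 756&a\in98\Q^{*3}&1,\ 3
\end{array}
\]
\end{theorem}

The Frey--Mazur conjecture predicts that the level of a congruence between non-isogenous curves over a given number field is bounded. For (iii), call $(E,E')$ a \emph{CM pair} over $K$ if $E$ and $E'$ are non-isogenous elliptic curves over $K$ which both have CM over $\Kbar$. The orders need not be maximal, and the two CM fields may differ.

\begin{theorem}\label{T:FM}\hfill
\begin{enumerate}[\rm(1)]
\item If a CM pair over a number field of degree $d$ is $p$-congruent for a prime $p$, then $p\le6d+1$. For every prime $p$ there is a $p$-congruent CM pair over a number field of degree $\lceil(p-1)/6\rceil$.
\item There is an $N$-congruent CM pair over $\Q$ if and only if $N\le10$ or $N=14$.
\item There is a largest $N=\calN(d)$ for which an $N$-congruent CM pair exists over some number field of degree $d$. With $\gamma$ denoting Euler's constant,
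\[
\limsup_{d\to\infty}\frac{\calN(d)}{d\sqrt{\log\log d}}
=\Biggl(\frac{32\pi e^\gamma}{\sqrt3}\prod_{p\equiv2\ (\mathrm{mod}\ 3)}\Bigl(1-\frac1{p^2}\Bigr)\Biggr)^{1/2}\approx8.55 .
\]
\end{enumerate}
\end{theorem}

\subsection{Earlier work}
Halberstadt \cite{Hal} constructed congruences between quadratic twists from normalisers of Cartan subgroups, and \cite[Theorem 2.4]{CF} is a converse. Frengley \cite{Fre} extended this to a criterion for quadratic twists, valid for all $N$ and $K$. Theorem~\ref{T:main} covers the remaining twists. The idea of using a suitable Galois element $\tau$ as the congruence, so that the power is a value of the cyclotomic character, is from \cite[\S2.6]{CF}.

Several rows of Theorem~\ref{T:Q} were known. The congruences in the four rows with $N$ an odd prime not dividing $D$ are those of \cite[Theorem 1.2]{CF}. The rows with $N=8,10,14$, and the row with $N=4$ and $j=1728$, consist of quadratic twists; congruences between quadratic twists of CM curves over $\Q$ are classified in \cite[\S4]{Fre}.

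Galois-equivariant homomorphisms $E[N]\to E'[N]$ also govern the transcendental Brauer group of $E\times E'$, by Skorobogatov and Zarhin \cite{SZ}. For CM curves they have been studied for this reason by Ieronymou and Skorobogatov \cite{IS}, Newton \cite{New}, and Alaa Tawfik and Newton \cite{AN}. Their calculations over $\Q$ are closely related to Theorem~\ref{T:Q}. The splitting of a homomorphism into linear and antilinear parts, which we use below, appears in this literature. Balestrieri, Johnson and Newton \cite{BJN} bound these Brauer groups by explicit polynomials in the degree, with either a dependence on the N\'eron--Severi lattice or the generalised Riemann hypothesis. The point of Theorem~\ref{T:FM} is that its bounds are sharp. Part (3) is modelled on the determination by Clark and Pollack \cite{CP} of the maximal order of torsion subgroups of CM curves.

\subsection{Curves without complex multiplication}
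We prove nothing new about curves without CM. Theorem~\ref{T:FM}(1) is false for them, even for twists: Halberstadt found non-isogenous $11$-congruent quadratic twists over $\Q$. Bounding the prime level of congruences between non-CM twists is a case of Serre's uniformity question. See Turcas \cite{Tur} for a conditional answer to that question and an account of recent announcements. Our results are unconditional.

\subsection{Notation}
For an imaginary quadratic field $L$, we write $D_L$, $h_L$, $\calO_L$ and $H_L$ for its discriminant, class number, ring of integers and Hilbert class field. We put $\mu_L=\calO_L^*$, $w_L=\#\mu_L$, $\Ohat_L=\calO_L\otimes\widehat\Z$ and
\[
\Phi_L(n)=n\prod_{p\mid n}\Bigl(1-\leg{D_L}{p}\frac1p\Bigr)=[(\calO_L/n)^*:(\Z/n)^*].
\]
The subscript is dropped when $L$ is clear. We denote by $\mu^2$ the group of squares in $\mu$, by $[\,\cdot\,,L]$ the Artin map, and by a bar complex conjugation.

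\section{Congruences between higher order twists}\label{S:twists}

In this section we prove Theorem~\ref{T:main}. The first subsection applies to all CM curves and will be used again in Section~\ref{S:FM}.

\subsection{The Galois action on the torsion of a CM curve}\label{SS:CM}
Let $E/K$ have CM by an order in $L$, normalised so that an endomorphism $\alpha$ multiplies invariant differentials by $\alpha$. An element $\sigma\in G_{KL}$ acts on the adelic Tate module of $E$ as multiplication by some $\chi(\sigma)\in\Ohat^*$. We put
\[
\kappa=\overline\chi/\chi .
\]
An element of $G_K\setminus G_{KL}$ acts antilinearly. It anticommutes with $\sqrt{D_L}$, and so has trace zero.

When $K$ is a number field, we use the main theorem of complex multiplication \cite[Theorem 5.4]{Shi} in the following form. The field $KL$ contains $H_L$, the map $x\mapsto[x^{-1},L]$ induces an isomorphism $\Ohat^*/\mu\cong\Gal(L^{\ab}/H_L)$, and
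\begin{equation}\label{E:CM}
\sigma|_{L^{\ab}}=[\chi(\sigma)^{-1},L]\qquad\text{for all }\sigma\in G_{KL}.
\end{equation}
In particular,
\begin{equation}\label{E:index}
h_L\,[\Ohat^*:\mu\chi(G_{KL})]=[KL\cap L^{\ab}:L],\quad\text{which divides }[K:\Q].
\end{equation}

Suppose that $E'/K$ has the same CM field, and character $\chi'$. Then $\Hom(E_\Kbar,E'_\Kbar)\otimes\Q$ is a one-dimensional $L$-vector space, on which $G_K$ acts semilinearly through a finite quotient. So $G_{KL}$ acts on it by a character $\psi:G_{KL}\to\mu$, and $\chi'=\psi\chi$. By Hilbert's Theorem~90,
\begin{equation}\label{E:isog}
E\text{ and }E'\text{ are isogenous if and only if }\psi\text{ is trivial on }G_{KL}.
\end{equation}

For a non-zero ideal $\frn$ of $\calO$, let $U(\frn)$ be the image of the map $\Ohat^*\to(\calO/\frn)^*$, $x\mapsto\bar x/x$.

\begin{lemma}\label{L:U}
Let $\eta\in\calO$ be non-zero and let $\frn=\{x\in\calO:\eta x\in N\calO\}$. Let $g$ be the largest integer dividing $\eta\sqrt{D_L}$ in $\calO$, and put $n=N/\gcd(N,g)$. Then $U(\frn)\cong(\calO/n)^*/(\Z/n)^*$, which has order $\Phi(n)$.
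\end{lemma}
\begin{proof}
Write $x=s+t(D_L+\sqrt{D_L})/2$ with $s,t\in\widehat\Z$. Then $x-\bar x=t\sqrt{D_L}$, so $\bar x\equiv x\pmod\frn$ if and only if $n\mid t$.
\end{proof}

For $\eta=1$ we have $g=1$ if $D_L$ is odd, and $g=2$ if $D_L$ is even.

\subsection{Quartic and sextic twists}\label{SS:setup}
For the rest of this section $(w,D)$ is $(4,-4)$ or $(6,-3)$, and $L=\Q(\sqrt D)$. Thus $\calO=\Z[\zeta]$ with $\zeta=i$ or $e^{2\pi i/3}$. Put $\delta=\zeta-\bar\zeta=\sqrt D$, so that $\bar x\equiv x\pmod\delta$ for $x\in\calO$. A unit $\xi\in\mu$ acts on $E_a$ by $(x,y)\mapsto(\xi^{-2}x,\xi^{-3}y)$. For $n>2$, reduction embeds $\mu$ in $(\calO/n)^*$.

Let $E=E_a$, $E'=E_{a'}$, $u=a'/a$ and $K'=KL$. Choose $v$ with $v^w=u$, and put $\psi_u(\sigma)=v/\sigma(v)$ for $\sigma\in G_K$. The isomorphism $t:E\to E'$, $(x,y)\mapsto(v^2x,v^3y)$, preserves the Weil pairing and satisfies $\sigma(tP)=t(\psi_u(\sigma)\sigma P)$. Write $\psi=\psi_u$. The $N$-congruences are therefore the maps $t\phi$, where $\phi\in\Aut(E[N])$ satisfies
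\begin{equation}\label{E:cong}
\phi\sigma=\psi(\sigma)\,\sigma\phi
\end{equation}
for all $\sigma\in G_K$, and the power of $t\phi$ is $\det\phi$. It is enough to check \eqref{E:cong} on generators of $G_K$.

On $G_{K'}$ the map $\psi$ is the character of \S\ref{SS:CM}. So $E$ and $E'$ are isogenous if and only if $u\in K'^{*w}$. Put $\nu=-4$ if $w=4$ and $\nu=-27$ if $w=6$. We recall from \cite[Remark 2.1 and the proof of Theorem 2.15]{CF} that
\begin{equation}\label{E:nu}
K^*\cap K'^{*w}=\{1,\nu\}K^{*w},
\end{equation}
and that there is an isogeny of degree $w/2$ between $E_a$ and $E_{\nu a}$.

\begin{lemma}\label{L:two}
For $w=4$, the curves $E_a$ and $E_{a'}$ are $2$-congruent if and only if $u$ is a square in $K$. For $w=6$, they are $2$-congruent if and only if $u$ or $aa'$ is a cube in $K$.
\end{lemma}
\begin{proof}
A $2$-congruence is an equivariant bijection between the sets of points of order~$2$. For $w=4$ their abscissae are $0$ and $\pm\sqrt{-a}$, and the claim is clear. For $w=6$ they are the cube roots of $-a$. If $u=s^3$ or $aa'=s^3$, use $x\mapsto sx$ or $x\mapsto s/x$. Conversely, a congruence gives $K'(\sqrt[3]a)=K'(\sqrt[3]{a'})$, so $u$ or $aa'$ is a cube in $K'$, and hence in $K$.
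\end{proof}

The $\calO/N$-module $E[N]$ is free of rank one. Fix a generator $P_0$ and let $J(xP_0)=\bar xP_0$. The antilinear endomorphisms of $E[N]$ are the maps $\beta J$ with $\beta\in\calO/N$, and $J$ acts trivially on $E[N]/\delta E[N]$. For $\alpha\in\calO/N$ and $A=\beta J$ we have
\begin{equation}\label{E:det}
\det(\alpha+A)=\alpha\bar\alpha-\beta\bar\beta=\alpha\bar\alpha+\det A .
\end{equation}
For $\phi=\alpha+A$ and $\sigma\in G_{K'}$, equation \eqref{E:cong} becomes, after division by $\chi(\sigma)$,
\begin{equation}\label{E:key}
(\kappa(\sigma)-\psi(\sigma))A=(\psi(\sigma)-1)\alpha .
\end{equation}

Finally, $\kappa$ modulo $|D|$ takes values in $\mu^2$. For $D=-3$ this is because $\kappa\equiv1\pmod\delta$. For $D=-4$, writing $\chi=x+iy$ gives $\kappa=(x^2-y^2-2ixy)/(x^2+y^2)$, so that
\begin{equation}\label{E:mod4}
\kappa(\sigma)\equiv\begin{cases}\phantom{-}1\pmod4&\text{if }\chi(\sigma)\equiv1\pmod2,\\-1\pmod4&\text{if }\chi(\sigma)\equiv i\pmod2.\end{cases}
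\end{equation}
The first case occurs exactly when $\sigma$ fixes $\sqrt{-a}$.

\subsection{The numbers $c_n$}
Let $\chi_1$ and $\kappa_1$ be the characters of $G_L$ attached to $E_1/\Q$. For $n>2$, let $F_n$ be the fixed field of the group of $\sigma\in G_L$ for which $\kappa_1(\sigma)\bmod n$ lies in $\mu$.

\begin{proposition}\label{P:cn}
Let $n>2$. Then $F_n=L(c_n)$, and $\kappa_1\equiv\psi_{c_n}\pmod n$ on $G_{F_n}$. The extension $F_n/L$ is unramified outside $n$, and
\[
[\Q(c_n):\Q]=[F_n:L]=\begin{cases}\Phi(n)/w&\text{if }\gcd(n,D)=1,\\ n/|D|&\text{if $n$ is a power of the prime dividing $D$.}\end{cases}
\]
\end{proposition}
\begin{proof}
Complex conjugation acts antilinearly on $E_1[n]$, and $X_n=\sum x(P)x(\overline P)$. Let $\sigma\in G_L$ and $k=\kappa_1(\sigma)$. If $Q=\sigma P$, then $\sigma\overline P=\chi_1(\sigma)\overline P=\overline{kQ}$. Hence
\begin{equation}\label{E:sigmaX}
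\sigma X_n=\sum_{Q\ne0}x(Q)\,\overline{x(kQ)},\qquad
\sigma Y_n=\sum_{Q\ne0}y(Q)\,\overline{y(kQ)} .
\end{equation}
If $k\equiv\xi\pmod n$ with $\xi\in\mu$, then $\sigma X_n=\xi^2X_n$ and $\sigma Y_n=\xi^3Y_n$. So $\sigma$ multiplies $X_n^4Y_n$ by $\xi^{11}=\xi^{-1}$. Thus $\sigma$ fixes $c_n$, and $\psi_{c_n}(\sigma)=\xi$.

Conversely, suppose that $\sigma$ fixes $c_n$. Multiplication by $k$ permutes the non-zero points of $E_1[n]$. So the Cauchy--Schwarz inequality applied to \eqref{E:sigmaX} gives $|\sigma X_n|\le X_n$ and $|\sigma Y_n|\le Y_n$, and both must be equalities. Hence there are $\lambda,\lambda'\in\C^*$ with $kQ=(\lambda x(Q),\lambda'y(Q))$ for all $Q\ne0$. Write $E_1$ as $y^2=f(x)$. The polynomial $\lambda'^2f(x)-f(\lambda x)$ has degree at most $3$ and vanishes at all the $x(Q)$, of which there are at least four. So it is zero. Then $(x,y)\mapsto(\lambda x,\lambda'y)$ is an automorphism of $E_1$, and $k\bmod n$ lies in $\mu$. This proves the first assertion.

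By \eqref{E:CM}, the field $F_n$ lies in the ray class field of $L$ modulo $n$. By \eqref{E:index} we have $\mu\chi_1(G_L)=\Ohat^*$, so
\begin{equation}\label{E:Un}
U(n)=\mu^2\kappa_1(G_L)\bmod n,\qquad [F_n:L]=[U(n):U(n)\cap\mu].
\end{equation}
If $\gcd(n,D)=1$, the norm $(\calO/n)^*\to(\Z/n)^*$ is surjective. Its kernel has order $\Phi(n)$, so it equals $U(n)$ by Lemma~\ref{L:U}; in particular $U(n)\supset\mu$. If $n$ is a power of the prime dividing $D$, then $U(n)\cap\mu=\mu^2$, since elements of $U(n)$ are $1$ modulo $\delta$. In this case $U(n)$ has order $n$ for $D=-3$ and $n/2$ for $D=-4$. This gives $[F_n:L]$, which equals $[\Q(c_n):\Q]$ because $c_n$ is real.
\end{proof}

\subsection{Necessary conditions for a congruence}
From now on assume that $E$ and $E'$ are not isogenous, so that $\psi|_{G_{K'}}$ has order $m>1$. Fix $\sigma_0\in G_{K'}$ such that $\psi_0=\psi(\sigma_0)$ has order $m$, and put $\kappa_0=\kappa(\sigma_0)$. The group $G_{K'}$ is generated by $\sigma_0$ and $G_{K'(v)}$.

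Let $q>2$ be a power of a prime $\ell$, and define $q_0$ in the same way as $N_0$. Thus $q_0\neq q$ exactly when $\ell\mid D$ and $q>|D|$. Consider the conditions
\begin{itemize}
\item[(a)] $\kappa\equiv\psi\pmod{q_0}$ on $G_{K'}$;
\item[(b)] $\kappa\equiv1\pmod q$ on $G_{K'(v)}$;
\item[(c)] if $\ell\mid D$, then $u$ is a square in $K$.
\end{itemize}
If $q_0=q$, then (a) implies (b).

\begin{proposition}\label{P:nec}
Suppose that $\phi\in\Aut(E[q])$ satisfies \eqref{E:cong} on $G_K$. Then {\rm(a)}, {\rm(b)} and {\rm(c)} hold. Moreover $\phi=\alpha+A$ with $A$ an antilinear automorphism, where
\begin{itemize}
\item $\alpha\in(q/D)\calO$ if $q_0\ne q$;
\item $\alpha\in(q/2)\calO$ if $\ell=2$ and $D=-3$;
\item $\alpha=0$ in all other cases.
\end{itemize}
\end{proposition}
\begin{proof}
Put $\lambda=\phi\zeta-\bar\zeta\phi$. Then $\lambda\zeta-\zeta\lambda=\phi(\zeta^2-(\zeta+\bar\zeta)\zeta+\zeta\bar\zeta)=0$, so $\lambda$ is multiplication by an element of $\calO/q$. Like $\phi$, it satisfies \eqref{E:cong} on $G_{K'}$. Hence
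\begin{equation}\label{E:lambda}
(\psi(\sigma)-1)\lambda=0\qquad\text{for all }\sigma\in G_{K'} .
\end{equation}
If $\lambda=\delta\alpha$ with $\alpha\in\calO/q$, then $A=\phi-\alpha$ satisfies $A\zeta=\bar\zeta A$, so it is antilinear.

\emph{Case 1: $\ell\nmid D$.} Take $\alpha=\lambda/\delta$. The norm of $\psi_0-1$ is $4,3,2,1$ for $m=2,3,4,6$ respectively. It is prime to $\ell$ unless $\ell=m=2$, which requires $D=-3$. So \eqref{E:lambda} gives $\alpha=0$, or in the exceptional case $\alpha\in(q/2)\calO\subset2\calO$. Either way $A$ is bijective. The right side of \eqref{E:key} vanishes by \eqref{E:lambda}, and (a) follows.

In the remaining cases $\ell\mid D$, and we claim that $m=\ell$. For $D=-4$, Lemma~\ref{L:two} gives (c), so $m=2$. For $D=-3$, the congruence $\Tr\chi\equiv\Tr(\psi\chi)\pmod3$ gives $2\chi\equiv2\psi\chi\pmod\delta$, so $m=3$. Therefore $\psi_0-1$ generates $\delta\calO$. As $\delta^2$ divides $q$, equation \eqref{E:lambda} shows that $\lambda=\delta\alpha$ with $\alpha\in(q/D)\calO$.

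\emph{Case 2: $q=|D|$.} Rewrite \eqref{E:key} as $(\kappa-1)A=(\psi-1)\phi$. Since $\phi$ is bijective, $\kappa(\sigma)\equiv1\pmod q$ implies $\psi(\sigma)=1$. Both characters take values in the group $\mu^2$ of order $\ell$, so $\kappa\equiv\psi^k\pmod q$ with $\ell\nmid k$. The same argument for the inverse congruence shows that the character $\psi^{-2}\kappa$ attached to $E'$ is non-trivial modulo $q$. Thus $\ell\nmid k-2$, and so $k\equiv1\pmod\ell$. This is (a).

Now \eqref{E:key} gives $\delta\alpha=0$, so $\alpha\in\delta\calO$. Multiplication by such an $\alpha$ is antilinear modulo $\delta^2$. Hence $\phi$ itself is antilinear, and we may take $\alpha=0$. For $D=-3$ it follows that $t\phi$ maps $E[\delta]=\{0,(0,\pm\sqrt a)\}$ onto $E'[\delta]$. So $K(\sqrt a)=K(\sqrt{a'})$, which is (c).

\emph{Case 3: $q_0\ne q$.} Condition (c) follows from Case 2, applied to the restriction of $\phi$ to $E[|D|]$. As $\alpha\in\ell\calO$, the map $A$ is bijective. The right side of \eqref{E:key} lies in $(q/\delta)\calO\subset q_0\calO$, and vanishes for $\sigma\in G_{K'(v)}$. This gives (a) and (b).
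\end{proof}

In particular, by \eqref{E:det} and Case 2,
\begin{equation}\label{E:minus}
\det\phi\equiv-1\pmod{|D|}\qquad\text{whenever }\ell\mid D .
\end{equation}

\subsection{Existence and power of the congruences}

\begin{proposition}\label{P:suff}
Assume {\rm(a)}, {\rm(b)} and {\rm(c)}. Then $E$ and $E'$ are $q$-congruent, and the powers of the $q$-congruences are as stated in Theorem~\ref{T:main} for $N=q$.
\end{proposition}
\begin{proof}
If $\ell\mid D$, then (c) gives $m=\ell$. If moreover $q_0\ne q$, we have
\begin{equation}\label{E:gain}
\kappa_0\equiv\psi_0\pmod{q/\delta}.
\end{equation}
For $D=-4$ this is (a). For $D=-3$, we have $\kappa_0/\psi_0=\bar x/x$ with $x=\chi(\sigma_0)/\psi_0$. The element $\bar x-x$ of $\delta\widehat\Z$ is divisible by $q/3$, and hence by $\delta q/3$, which proves \eqref{E:gain}.

By (b), every map $\alpha+A$ satisfies \eqref{E:key} on $G_{K'(v)}$. So on $G_{K'}$ we need only check $\sigma_0$.

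\emph{Suppose that $K'=K$.} If $q_0=q$, take $\phi=J$. Otherwise take $\phi=\alpha+J$ with $\alpha=(\kappa_0-\psi_0)/(\psi_0-1)$. By \eqref{E:gain}, $\alpha$ is divisible by $q/D$, so $\phi$ is bijective. Also $(\kappa_0-\psi_0)J=\kappa_0-\psi_0$ on $E[q]$, so \eqref{E:key} holds at $\sigma_0$.

The set of solutions $\phi$ is stable under $(\calO/q)^*$, so the set of powers is stable under multiplication by norms of units. These norms are all the units of $\Z/q$ if $\ell\nmid D$, and the units congruent to $1$ modulo $|D|$ if $\ell\mid D$. With \eqref{E:minus}, this gives the stated powers.

\emph{Suppose that $K'\ne K$.} If $u\in DK^{*2}$, then $\ell\nmid D$ by (c). We may then replace $E'$ by the isogenous curve $E_{\nu a'}$. This leaves $\psi|_{G_{K'}}$ unchanged, makes $u$ a square, and changes the powers by the factor $w/2$. So we assume that $u\notin DK^{*2}$.

Let $\tau\in G_K\setminus G_{K'}$ fix $\sqrt u=v^{w/2}$. Then $\psi(\tau)\in\mu^2$. Replacing $v$ by $\xi v$ multiplies $\psi(\tau)$ by $\xi^2$, so we may assume that $\psi(\tau)=1$. Now \eqref{E:cong} at $\tau$ says that $\phi$ commutes with $\tau$. Note that $\tau$ acts antilinearly on $E[q]$, with determinant $\omega_q(\tau)$. There are three cases.

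\emph{Case 1: $q_0=q$.} By (a), $\phi=\tau$ is a solution. If $q=|D|$, the power is unique by \eqref{E:minus}. If $\ell\nmid D$, write an arbitrary solution as $\alpha+A$, as in Proposition~\ref{P:nec}. This decomposition is unique because $\delta$ is invertible, so $A$ commutes with $\tau$. Writing $A=\beta\tau$, we get $\beta=\bar\beta$, so $\beta\in(\Z/q)^*$. Since $\alpha\bar\alpha\equiv0\pmod q$, the power is $\beta^2\det\tau$.

\emph{Case 2: $D=-3$ and $9\mid q$.} By \eqref{E:gain}, the map $(\kappa_0-\psi_0)\tau$ is multiplication by an element of $(q/\delta)\calO/q\calO$. This group has order $3$ and is generated by $(\psi_0-1)q/3$. So there is an integer $s\in(q/3)\Z$ such that $\phi=s+\tau$ satisfies \eqref{E:key} at $\sigma_0$. This $\phi$ is bijective and commutes with $\tau$. By \eqref{E:minus}, every power is congruent to $-1\equiv\omega_3(\tau)$ modulo $3$, and this determines its class modulo squares.

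\emph{Case 3: $D=-4$ and $8\mid q$.} By (a) and \eqref{E:mod4}, we have $\chi(\sigma_0)\equiv i\pmod2$ and $\sqrt{-a}\notin K'$. As $u$ is a square, $\tau$ can be chosen to fix $\sqrt{-a}$. It then acts trivially on $E[2]$, hence on $E[q]/2E[q]$. From $\kappa_0+1=\Tr(\chi(\sigma_0))/\chi(\sigma_0)$ and (a) we get
\[
\kappa_0+1\equiv(q/2)\,bi\pmod q\qquad\text{with }b\in\{0,1\}.
\]
By Proposition~\ref{P:nec}, any solution has the form $\phi=\alpha+\beta\tau$, with $\alpha=(q/4)\alpha_0$ and $\beta$ a unit. Every map of this form is bijective. Equation \eqref{E:key} at $\sigma_0$ is equivalent to $\alpha_0\equiv bi\beta\pmod2$. Commutation with $\tau$ means that $(\alpha-\bar\alpha)\tau+(\beta-\bar\beta)\tau^2=0$, which is equivalent to $\Imag\beta\equiv(q/4)\Imag\alpha_0\pmod{q/2}$. The latter forces $\beta\equiv1\pmod2$. So the two conditions together are equivalent to
\[
\alpha_0\equiv bi\pmod2,\qquad \Imag\beta\equiv bq/4\pmod{q/2}.
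\]
They are satisfied by $\alpha_0=bi$ and $\beta=1+biq/4$. For every solution, $\alpha\bar\alpha\equiv bq^2/16$ and $\beta\bar\beta\equiv1+bq^2/16$ modulo $8$. Hence, by \eqref{E:det},
\[
\det\phi\equiv\det\tau+\frac{bq^2}{16}(1+\det\tau)\equiv\det\tau\pmod8,
\]
and this determines the class of $\det\phi$ modulo squares.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
An $N$-congruence is a collection of $q$-congruences, one for each prime power $q$ exactly dividing $N$, and each such $q$ exceeds $2$. By Propositions~\ref{P:nec} and~\ref{P:suff}, one exists if and only if (3) holds and
\begin{equation}\label{E:global}
\kappa\equiv\psi\pmod{N_0}\ \text{ on }G_{K'},\qquad \kappa\equiv1\pmod N\ \text{ on }G_{K'(v)} .
\end{equation}
The powers are then as stated.

We have $\chi=\psi_a\chi_1$, so $\kappa=\psi_a^{-2}\kappa_1$ and $\kappa/\psi=\kappa_1/\psi_{aa'}$. By Proposition~\ref{P:cn}, the first condition in \eqref{E:global} holds if and only if $c_{N_0}\in K'$ and $\psi_{c_{N_0}}=\psi_{aa'}$ on $G_{K'}$. By Kummer theory this is (1).

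Assume (1). Then $\kappa\equiv1\pmod{N_0}$ on $G_{K'(v)}$. Since $\mu$ embeds in $(\calO/N_0)^*$, the second condition in \eqref{E:global} holds if and only if $\kappa\bmod N$ takes values in $\mu$ on $G_{K'(v)}$. This says that $F_N\subset K'(v)$, which is (2).
\end{proof}

\section{The list of congruences over $\Q$}\label{S:Q}

We now specialise Theorem~\ref{T:main} to $K=\Q$, so that $K'=L$.

\begin{proof}[Proof of Theorem~\ref{T:Q}]
First let $N=q>2$ be a prime power. Condition (1) requires $F_{q_0}=L$. By Proposition~\ref{P:cn}, this means that $q_0\in\{3,4,5\}$ for $j=1728$, and $q_0\in\{3,4,5,7\}$ for $j=0$. By \eqref{E:nu}, condition (1) then says that $aa'\equiv c_{q_0}$ or $\nu c_{q_0}$ modulo $\Q^{*w}$.

By \cite[Theorem 1.2]{CF}, for $j=1728$ the curve $E_1$ is $3$-congruent to $E_{-1/3}$ and $5$-congruent to $E_5$. For $j=0$ it is $5$-congruent to $E_{4/5}$ and $7$-congruent to $E_{-28}$. These pairs are not isogenous, so they identify the two classes of $aa'$ in those four cases. We compute the other cases from \eqref{E:cn}.

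\subsubsection*{$j=1728$}
The abscissae of the points of order $4$ on $E_1$ are the roots of $(x^2-1)(x^4+6x^2+1)$. This gives $(X_4,Y_4)=(30,56)$, so $c_4\in\Q^{*4}$. For $q=4$ and $q=8$, conditions (1) and (3) therefore say that $aa'\in\Q^{*4}$.

The field $\Q(c_8)$ is real quadratic and unramified outside $2$, so it is $\Q(\sqrt2)$. As $u\equiv a^{-2}$ modulo fourth powers, condition (2) for $q=8$ reads $\sqrt2\in\Q(i,\sqrt a)$, that is, $a\in\pm2\Q^{*2}$.

\subsubsection*{$j=0$}
The abscissae of the points of order $3$ on $E_1$ are the roots of $x(x^3+4)$. Those of the points of order $4$ satisfy $x^3=(-1\pm\sqrt3)^3$. This gives
\[
(X_3,Y_3)=(6\sqrt[3]{16},\,20),\qquad (X_4,Y_4)=(51,\,72\sqrt3),
\]
so $c_3\equiv4$ and $c_4\equiv27$ modulo $\Q^{*6}$. For $q=4$ we obtain $aa'\equiv27$ or $-1$. For $q=3$ and $q=9$, conditions (1) and (3) say that $aa'\equiv4$.

The extension $F_9/L$ is cubic and unramified outside $3$. Conjugation by complex conjugation inverts $\kappa_1$, so $F_9/\Q$ is Galois with group $S_3$. Since $F_9\supset L$, it is the splitting field of a pure cubic, and so $F_9=L(\sqrt[3]3)$. As $u\equiv4/a^2$ modulo sixth powers, condition (2) for $q=9$ reads $\sqrt[3]3\in L(\sqrt[3]{a/2})$, that is, $a\in6\Q^{*3}\cup18\Q^{*3}$.

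\subsubsection*{The powers}
When $q$ is prime to $D$, the first listed value of $aa'$ gives $\Q(\sqrt u)=\Q(\sqrt{-3})$, $\Q(i)$, $\Q(\sqrt5)$, $\Q(\sqrt{-7})$ for $q=3,4,5,7$ respectively. So $\omega_q(\tau)$ is a square. The second value differs from the first by an isogeny of degree $w/2$. For $q=|D|$ and $q=9$ the power is given by \eqref{E:minus}. For $q=8$, the element $\tau$ moves $i$ and fixes $\sqrt{-a}$. So $\omega_8(\tau)=3$ if $a\in2\Q^{*2}$, and $\omega_8(\tau)=7$ if $a\in-2\Q^{*2}$.

\subsubsection*{Other levels}
For each $j$, the classes of $aa'$ found for different primes are distinct modulo squares. So it remains to consider $N=2q$ with $q$ an odd prime power, and we apply Lemma~\ref{L:two}. For $j=1728$ there is no such congruence, as $aa'$ is not a square. For $j=0$, the product $aa'$ is not a cube, so the condition is that $u$ be a cube. For $q=3,9$ this would make $u$ a sixth power, which is excluded. For $q=5$ it means that $a\in10\Q^{*3}$, and for $q=7$ that $a\in98\Q^{*3}$.
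\end{proof}

\begin{example}\label{Ex:levels}
For $j=1728$, the curves $E_2$ and $E_{1/2}$ are $8$-congruent. For $j=0$, the pairs $(E_6,E_{2/3})$, $(E_{10},E_{2/25})$ and $(E_{98},E_{-2/7})$ are congruent modulo $9$, $10$ and $14$ respectively. By \eqref{E:nu}, none of these pairs is isogenous.
\end{example}

\section{The Frey--Mazur problem for CM pairs}\label{S:FM}

In this section $K$ is a number field of degree $d$, and $(E,E')$ is a CM pair over $K$ with CM fields $L$ and $L'$. We bound the level of a congruence when $L=L'$ and when $L\ne L'$, and then use Theorem~\ref{T:main} to show that the bounds are attained.

\subsection{Equal CM fields}
Suppose that $L=L'$. By \eqref{E:isog}, the character $\psi=\chi'/\chi$ of $G_{KL}$ has order $m>1$. Let $\xi\in\mu$ have order $m$, let $g$ be the largest integer dividing $(1-\xi)\sqrt{D_L}$, and put $f=\lcm(m,w_L/2)$. The values are as follows.
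\[
\begin{array}{c|ccc|cc|c|c}
D_L&\multicolumn{3}{c|}{-3}&\multicolumn{2}{c|}{-4}&\text{other, even}&\text{other, odd}\\\hline
m&2&3&6&2&4&2&2\\
g&2&3&1&4&2&4&2\\
f&6&3&6&2&4&2&2
\end{array}
\]
The next result uses only traces, so it does not depend on the orders by which the curves have CM.

\begin{proposition}\label{P:same}
Suppose that $\Tr\chi\equiv\Tr\chi'\pmod N$ on $G_{KL}$. Put $n=N/\gcd(N,g)$ and $\frn=\{x\in\calO_L:(1-\xi)x\in N\calO_L\}$. Then $\kappa\equiv\psi\pmod\frn$ on $G_{KL}$, and
\[
h_L\Phi_L(n)\mid fd .
\]
\end{proposition}
\begin{proof}
We have the identity
\[
\Tr\chi-\Tr(\psi\chi)=\chi(1-\psi)(1-\kappa\psi^{-1}).
\]
So $\kappa(\sigma)\equiv\psi(\sigma)\pmod\frn$ whenever $\psi(\sigma)=\xi$. These $\sigma$ generate $G_{KL}$, which proves the first claim.

The map $x\mapsto\bar x/x$ therefore sends $\mu\chi(G_{KL})$ into the reduction of $\langle\xi,\mu^2\rangle$ modulo $\frn$, whose order divides $f$. By Lemma~\ref{L:U}, it sends $\Ohat^*$ onto a group of order $\Phi_L(n)$. Hence $\Phi_L(n)$ divides $f\,[\Ohat^*:\mu\chi(G_{KL})]$, and we conclude by \eqref{E:index}.
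\end{proof}

\subsection{Different CM fields}
Suppose that $L\ne L'$ and that $E$ and $E'$ are $N$-congruent. Put $M=LL'$ and $F=KM$.

\begin{lemma}\label{L:reduce}
If $L'\not\subset KL$, then $E$ and its quadratic twist by $D_{L'}$ form a CM pair with $m=2$, and this pair satisfies the hypothesis of Proposition~\ref{P:same} modulo $2N$.
\end{lemma}
\begin{proof}
The twisting character is non-trivial on $G_{KL}$. An element $\sigma\in G_{KL}$ on which it is $-1$ has trace zero on the Tate module of $E'$. So $\Tr\chi(\sigma)\equiv0\pmod N$, that is, $\Tr\chi(\sigma)\equiv-\Tr\chi(\sigma)\pmod{2N}$.
\end{proof}

\begin{proposition}\label{P:diff}
We have
\[
N\le\frac{768\,d}{\max(h_L,h_{L'})}\prod_{p}\Bigl(1-\frac1p\Bigr)^{-1},
\]
where $p$ runs over the primes dividing $N$ which split completely in $M$. If $N=p$ is an odd prime, then also $p-1\le12\,[F:M]$.
\end{proposition}
\begin{proof}
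Consider the following subgroups of $\Ohat_L^*\times\Ohat_{L'}^*$:
\[
\calG=(\chi,\chi')(G_F),\qquad Z=\mu_L\times\mu_{L'},\qquad
R=\{(\Nm_{M/L}s,\Nm_{M/L'}s):s\in\Ohat_M^*\}.
\]
The group $Z$ has order at most $24$ and exponent dividing $12$. Put $I=[F:H_LH_{L'}]$. Then $I\le[F:M]$ and $I\le2d/\max(h_L,h_{L'})$.

For $s\in\Ohat_M^*$, the automorphism $[s^{-1},M]$ restricts to $[\Nm_{M/L}s^{-1},L]$ on $L^{\ab}$, and similarly for $L'$. In particular it fixes $H_LH_{L'}$. So the $s$ for which it fixes $F\cap M^{\ab}$, and hence extends to an element of $G_F$, form a subgroup of index at most $I$. Applying \eqref{E:CM} to both curves, we get
\begin{equation}\label{E:R}
[R:R\cap Z\calG]\le I .
\end{equation}

For each $p\mid N$, choose $L_p\in\{L,L'\}$ to be ramified at $p$ if possible, and failing that, inert at $p$ if possible. If $L_p=L$, put
\[
W_p=\bigl\{(\bar x/x,\,1):x\in\Nm_{M/L}\bigl((\calO_M\otimes\Z_p)^*\bigr)\bigr\}.
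\]
If $L_p=L'$, define $W_p$ symmetrically. We have $W_p\subset R$. Indeed, if $x=\Nm_{M/L}y$ and $\iota$ generates $\Gal(M/L')$, then $s=\iota(y)/y$ has norms $\bar x/x$ and $1$. Let $W=\prod_{p\mid N}W_p$.

Let $p^k$ exactly divide $N$. We claim that the $p$-component of an element $(\chi(\sigma),\chi'(\sigma))$ of $W\cap\calG$ is trivial modulo $p^k$. Say $L_p=L$. Then $\sigma$ acts trivially on $E'[p^k]$, hence on $E[p^k]$. So $(\chi(\sigma)-1)/p^k$ preserves the $p$-adic Tate module of $E$, and its $p$-component lies in $\calO_L\otimes\Z_p$. This proves the claim. By \eqref{E:R}, the reduction $\overline W$ of $W$ modulo $N$ therefore has order at most $24I$.

We next bound $\#\overline W$ from below. If $p$ is odd, its inertia group in $\Gal(M/\Q)$ is cyclic, so $M/L_p$ is unramified above $p$ and all local units are norms. By Lemma~\ref{L:U}, the reduction of $W_p$ modulo $p^k$ has order $\Phi_{L_p}(p^k)$. This equals $p^k(1-1/p)$ if $p$ splits completely in $M$, and is at least $p^k$ otherwise. If $p=2$, the norms have index at most $4$ in the local units, and Lemma~\ref{L:U} shows that the reduction of $W_2$ has order at least $2^k/16$. Hence
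\[
\frac N{16}\prod_p\Bigl(1-\frac1p\Bigr)\le\#\overline W\le24I,
\]
with the product as in the statement. This gives the first inequality.

If $N=p$ is an odd prime, then $\overline W\cong(\calO_{L_p}/p)^*/\F_p^*$ is cyclic of order at least $p-1$. The twelfth power of an element of $W\cap Z\calG$ lies in $W\cap\calG$. So the image of $W\cap Z\calG$ in $\overline W$ has order at most $12$, and by \eqref{E:R} it has index at most $I$.
\end{proof}

\subsection{Congruences in small degree}

\begin{proposition}\label{P:sharp}
Let $L=\Q(\sqrt{-3})$, and let $n>1$ be prime to $6$. There is a $2n$-congruent CM pair over a number field of degree $\Phi_L(n)/6$.
\end{proposition}
\begin{proof}
Take $w=6$, $c=c_n$ and $K=\Q(c)$. By Proposition~\ref{P:cn}, this field has the required degree and $K'=F_n$. Let $a=c^{-1}$ and $a'=c^2$, so that $aa'=c$ and $u=c^3$.

Since $-1\in U(n)$, equation \eqref{E:Un} gives $\sigma\in G_L$ with $\kappa_1(\sigma)\in-\mu^2$ modulo $n$. Then $\sigma\in G_{K'}$ and $\psi_u(\sigma)=\psi_c(\sigma)^3=-1$. So $E_a$ and $E_{a'}$ are not isogenous. They are $n$-congruent by Theorem~\ref{T:main}, and $2$-congruent by Lemma~\ref{L:two}.
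\end{proof}

\begin{example}
For $n=11$ and $n=13$, the field $\Q(c_n)$ is real quadratic and unramified outside $3n$. So there are non-isogenous curves with $j=0$ which are $22$-congruent over $\Q(\sqrt{33})$, and others which are $26$-congruent over $\Q(\sqrt{13})$.
\end{example}

\subsection{The optimal bounds}

\begin{proof}[Proof of Theorem~\ref{T:FM}(1)]
For $p\le3$ the bound is trivial, and Example~\ref{Ex:levels} gives pairs over $\Q$. Let $p\ge5$, so that $p$ is prime to $g$.

If $L=L'$, Proposition~\ref{P:same} gives $p-1\le\Phi_L(p)\le6d$. If $L'\not\subset KL$, the same follows from Lemma~\ref{L:reduce}. In the remaining case $L\ne L'$ and $F=KL$. Then $[F:M]\le2d/4$, and Proposition~\ref{P:diff} gives $p-1\le6d$.

The second assertion follows from Proposition~\ref{P:sharp}, since $\bigl(p-\leg{-3}{p}\bigr)/6=\lceil(p-1)/6\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:FM}(2)]
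Let $K=\Q$, and first suppose that $L=L'$. In Proposition~\ref{P:same} we have $\Phi_L(n)\mid f$ and $N\mid gn$. We go through the table.
\begin{itemize}
\item For $D_L=-3$ and $m=2,6$, we have $n\in\{1,2,3,4,5,7\}$ and $N\mid2n$.
\item For $D_L=-3$ and $m=3$, we have $n\le3$ and $N\le9$.
\item For $D_L=-4$ and $m=4$, we have $n\le5$ and $N\le10$.
\item In the other cases $f=2$. Then $n\in\{1,2,3,4,6\}$, and $n\le3$ if $D_L$ is even. So $N\le8$ or $N=12$.
\end{itemize}

Suppose that $N=12$ in the last case. Then $3\mid n$, so $\Phi_L(3)\mid2$ and $3$ splits in $L$. In particular $\mu=\{\pm1\}$. Let $x\in\Ohat^*$ have component $(1,-1)$ in $\calO_L\otimes\Z_3\cong\Z_3^2$, and component $1$ elsewhere. By \eqref{E:index}, there is $\sigma\in G_L$ with $\chi(\sigma)=\pm x$. As $\frn=6\calO_L$, we have $\psi(\sigma)\equiv\kappa(\sigma)\equiv-1\pmod3$, so $\psi(\sigma)=-1$. Then $\sigma$ acts as $1$ on one of $E[4]$ and $E'[4]$, and as $-1$ on the other, a contradiction.

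If $L\ne L'$, we may assume that $D_L\ne-3$. By Lemma~\ref{L:reduce}, the last case of the list applies with $2N$ in place of $N$. So $N\le6$.

It remains to realise the levels. Example~\ref{Ex:levels} gives all of them except $N=6$, for which we use the construction of \cite{Hal}. Let $E/\Q$ have CM by $\Z[\sqrt{-2}]$. The group $(\calO_L/3)^*$ has exponent $2$, so $\kappa\equiv\chi\overline\chi\equiv\omega_3\pmod3$ on $G_L$. Let $\tau\in G_\Q\setminus G_L$ fix $\sqrt{-3}$. Then $\tau\sigma=\omega_3(\sigma)\sigma\tau$ on $E[3]$ for $\sigma\in G_L$ and for $\sigma=\tau$, hence for all $\sigma\in G_\Q$. So $E$ is $3$-congruent to its quadratic twist by $-3$. These curves are not isogenous by \eqref{E:isog}, and quadratic twists are always $2$-congruent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:FM}(3)]
Let $C$ be the constant in the statement. For a number field $k$, let $P_k(x)$ be the product of $(1-1/p)^{-1}$ over the primes $p\le x$ which split completely in $k$. For a fixed imaginary quadratic field $L$, Mertens' theorem and the class number formula give
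\begin{equation}\label{E:Mertens}
P_L(x)^2\sim e^\gamma B_L\log x,\qquad
B_L=\frac{2\pi h_L}{w_L\sqrt{|D_L|}}\prod_{p\mid D_L}\Bigl(1-\frac1p\Bigr)\prod_{p\text{ inert}}\Bigl(1-\frac1{p^2}\Bigr).
\end{equation}
For $D_L=-3$ we have $144\,e^\gamma B_L=C^2$.

\emph{Lower bound.} Apply Proposition~\ref{P:sharp} with $n$ the product of the primes $p\le x$ with $p\equiv1\pmod3$. The degree $d=\Phi_L(n)/6$ satisfies $\log\log d\sim\log x$, and
\[
\calN(d)/d\ge2n/d=12P_L(x)\sim C\sqrt{\log\log d}.
\]

\emph{Upper bound.} We show that, as $N\to\infty$, every $N$-congruent CM pair satisfies
\begin{equation}\label{E:goal}
N/d\le(C+o(1))\sqrt{\log x},\qquad x=\log N,
\end{equation}
uniformly in $K$, $E$ and $E'$. This suffices. Indeed it implies that $d\ge\sqrt N$ for large $N$, so $\calN(d)$ is finite and $\log x\le\log\log d+\log2$.

At most $x/\log x$ primes larger than $x$ divide $N$, so the product of $(1-1/p)^{-1}$ over them is $1+o(1)$. Assume that $h_L\ge h_{L'}$. Propositions~\ref{P:same} and~\ref{P:diff} give
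\begin{equation}\label{E:two}
\frac Nd\le(1+o(1))\cdot\begin{cases}gf\,P_L(x)/h_L&\text{if }L=L',\\768\,P_M(x)/h_L&\text{if }L\ne L'.\end{cases}
\end{equation}
Here $gf\le12$ and $P_M(x)\le P_L(x)$.

We first dispose of large class numbers. Put $s=1+1/\log x$. Since $\sum_{p\le x}(p^{-1}-p^{-s})\ll1$, the Euler product gives $P_L(x)^2\ll\zeta_L(s)$. Now $w_L\zeta_L(s)$ is the sum of the Epstein zeta functions of the $h_L$ reduced forms $Q$ of discriminant $D_L$, and each of these satisfies $Q(y,z)\ge(y^2+z^2)/2$. Hence
\[
P_L(x)^2\ll h_L/(s-1)=h_L\log x,
\]
with absolute implied constants. By \eqref{E:two}, we get $N/d\ll\sqrt{(\log x)/h_L}$. This proves \eqref{E:goal} when $h_L$ exceeds an absolute constant.

Only finitely many imaginary quadratic fields have class number below a given bound \cite{Hei}, so we may now fix $L$ and $L'$. If $L\ne L'$, then $P_M(x)\ll(\log x)^{1/4}$ by Mertens' theorem for arithmetic progressions, and \eqref{E:goal} holds.

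If $L=L'$, then by \eqref{E:Mertens} and \eqref{E:two} it is enough to check that $(gf/h_L)^2B_L\le C^2e^{-\gamma}$. For $D_L=-3$ this holds because $gf\le12$. For $D_L=-4$, for even $D_L\le-8$, and for odd $D_L\le-7$, the left side is at most
\[
8\pi,\qquad 32\pi/\sqrt8,\qquad 16\pi/\sqrt7
\]
respectively. All three numbers are less than $36$, whereas
\[
C^2e^{-\gamma}>\frac{32\pi}{\sqrt3}\prod_{p\ne3}\Bigl(1-\frac1{p^2}\Bigr)=\frac{216}{\sqrt3\,\pi}>39 .\qedhere
\]
\end{proof}

\end{document}
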